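# The Białynicki-Birula and Landau-Peierls Fock space quantizations in an inhomogeneous medium: a necessary and sufficient condition for isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** In empty space, the Landau-Peierls (LP) and Białynicki-Birula (BB) quantizations of the electromagnetic field are isomorphic. We determine all lossless, non-dispersive magnetodielectric media for which this remains true. The permittivity and permeability may be any bounded, measurable, uniformly positive tensors. We prove that the LP quantization of the medium is isomorphic to the BB quantization built on the helicity operator if and only if three conditions hold: the medium is isotropic, its impedance is everywhere that of the vacuum, and its local speed of light has a finite $\dot H^{3/2}$ seminorm. The number of BB photons in the LP ground state is bounded above and below by multiples of the square of this seminorm. The same conditions characterize the media whose time evolution creates a bounded number of BB photons. If isotropy or impedance matching fails, then at almost every time no unitary operator on the BB Fock space implements the evolution.

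## 1. Introduction

Position space descriptions of photons are used to study pulse propagation and localization. Two standard ones are based on the Landau-Peierls (LP) field [1] and on the Białynicki-Birula (BB) construction from the Riemann-Silberstein vector [2]. Federico and Jauslin [3] showed that in empty space the two Fock quantizations are isomorphic, and that the isomorphism is compatible with the dynamics. This result was applied to photon nonlocality in [4]. A recent comparison of the position densities is given in [5].

In a medium, the two constructions rest on different data. The LP field is built from the frequency operator of the medium [6, 7]; rigorous treatments of the field in media are found in [8, 9]. The BB vector of [3] needs only two transverse fields and the sign of the curl. It therefore makes sense in every medium, once $\vec E$ is replaced by $\vec D$. A related choice of variables is used in [10] for homogeneous media. We ask when these two quantizations still describe the same states and field observables.

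Shale's theorem [11] reduces this question to a Hilbert-Schmidt condition on an operator that depends nonlinearly and nonlocally on the medium. Nam, Napiórkowski and Solovej [12] gave a sufficient condition for general quadratic Hamiltonians. They showed it to be necessary when the one-body operators commute, which is not the case here. Bogoliubov coefficients for dielectric spheres have been studied in [13]. Analogues of our question are settled for the Dirac field in an external potential [14] and, in one dimension, by the $H^{1/2}$ characterization of the Weil-Petersson class [15].

In this article we give an explicit necessary and sufficient condition on the medium, without assuming smoothness, isotropy or any behaviour at infinity. The theorem of [3] is the case $\varepsilon=\mu=1$. To our knowledge the criterion is new. The main work lies in proving its necessity.

We set $\hbar=c=\varepsilon_0=\mu_0=1$. The $L^2$ scalar product and norm are $\langle\cdot|\cdot\rangle$ and $\|\cdot\|$, a tilde denotes the unitary Fourier transform, and $p=-i\nabla$. On the space $\mathcal T$ of square-integrable transverse fields, the frequency and helicity operators are

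$$\Omega=(-\Delta)^{1/2},\qquad \Lambda=\Omega^{-1}\nabla\times .\tag{1}$$

A *medium* is a pair of measurable, real symmetric $3\times3$ matrix functions satisfying

$$0<\alpha\le\varepsilon(x)^{-1},\ \mu(x)^{-1}\le\beta<\infty,\qquad \rho:=\beta/\alpha .\tag{2}$$

For a bounded function $v$ we define the $\dot H^{3/2}$ seminorm by

$$[v]^2:=\int_{q\ne0}d^3q\,|q|^3|\tilde v(q)|^2 .\tag{3}$$

It is taken to be infinite if $\tilde v$ is not locally square integrable away from $0$. It vanishes only for constants.

We also fix a smooth function $0\le\varphi_0\le1$, equal to $1$ for $|q|\le1$ and to $0$ for $|q|\ge2$. With $\varphi(q)=\varphi_0(q)-\varphi_0(2q)$, we put $v_{\le j}=\varphi_0(2^{-j}p)v$ and $v_j=\varphi(2^{-j}p)v$. Then $[v]^2$ is comparable to $\sum_{j\in\mathbb Z}2^{3j}\|v_j\|^2$.

Sections 2 and 3 set up the two quantizations. Section 4 states and proves the criterion, and Section 5 treats the time evolution.

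## 2. Canonical quantization in the generalized Coulomb gauge

### 2.1. The Landau-Peierls field

Maxwell's equations read

$$\partial_t\vec D=\nabla\times\mu^{-1}\vec B,\qquad \partial_t\vec B=-\nabla\times\varepsilon^{-1}\vec D,\qquad \nabla\cdot\vec D=\nabla\cdot\vec B=0 .\tag{4}$$

The closed operator $\mu^{-1/2}\nabla\times\varepsilon^{-1/2}$, from $\mathcal H_{LP}:=\varepsilon^{-1/2}\mathcal T$ to $\mu^{-1/2}\mathcal T$, is injective with dense range. We write its polar decomposition as $\Lambda_W\Omega_W$, with $\Lambda_W$ unitary and $\Omega_W>0$. In the gauge $\nabla\cdot\varepsilon\vec A=0$, the LP field is

$$\vec\psi=\frac1{\sqrt2}\left(\Omega_W^{1/2}\varepsilon^{1/2}\vec A-i\,\Omega_W^{-1/2}\varepsilon^{-1/2}\vec D\right),\qquad i\partial_t\vec\psi=\Omega_W\vec\psi .\tag{5}$$

The quantum model lives in the bosonic Fock space $\mathbb F(\mathcal H_{LP})$. Its creation operators are $\hat B^\dagger_{\vec\psi}$ and its Hamiltonian is $\hat H_{LP}=\mathrm d\Gamma(\Omega_W)$.

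### 2.2. Six-component form

Following [9], we collect the fields into $u=(\vec D,\vec B)\in\mathcal L:=L^2(\mathbb R^3,\mathbb C^6)$ and write

$$i\partial_tu=Mu,\qquad M=RW,\qquad R=\begin{pmatrix}0&i\nabla\times\\-i\nabla\times&0\end{pmatrix},\qquad W=\begin{pmatrix}\varepsilon^{-1}&0\\0&\mu^{-1}\end{pmatrix}.\tag{6}$$

The operator $M$ is selfadjoint for $\langle u|u'\rangle_W:=\langle u|Wu'\rangle$, and it changes sign under complex conjugation. The closure of its range is $\mathcal L_\perp:=\mathcal T\oplus\mathcal T$. Let $P$ be the $L^2$ projection onto $\mathcal L_\perp$. On this subspace $M$ is injective and equals $RW_\perp$, where $W_\perp=PWP$.

We set $S=\operatorname{sign}R$ and $\Sigma=\operatorname{sign}M$. The projections on the positive and negative spectra of $R$ and $M$ are denoted by $S_\pm$ and $\Sigma_\pm$.

## 3. Białynicki-Birula's complex formulation — choice of the helicity operator

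### 3.1. The Białynicki-Birula vector

The BB vector of [3], written with $\vec D$, and its scalar product are

$$\vec F_{BB}=\frac1{\sqrt2}\big(\vec D+i\Lambda\vec B\big),\qquad \langle\vec F_{BB}|\Omega^{-1}\vec F'_{BB}\rangle .\tag{7}$$

They define a Hilbert space $\mathcal H_{BB}$ and a Fock space $\mathbb F(\mathcal H_{BB})$, with creation operators $\hat C^\dagger_{\vec F}$. Neither space depends on the medium.

**Remark:** One can also adapt the BB vector to the medium, by setting

$$\vec F_W=\frac1{\sqrt2}\big(\varepsilon^{-1/2}\vec D+i\Lambda_W^\dagger\mu^{-1/2}\vec B\big)$$

and using the weight $\Omega_W^{-1}$. Since $\Lambda_W\Omega_W\varepsilon^{1/2}\vec A=\mu^{-1/2}\vec B$, one has $\vec F_W=i\Omega_W^{1/2}\vec\psi$. This map is unitary and commutes with the evolution in every medium. It is an elementary instance of Kay's uniqueness theorem [16], and we do not claim it as new. Our results therefore also decide when the adapted and the original BB quantizations are isomorphic.

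### 3.2. Comparison of the scalar products

We introduce two scalar products on transverse fields,

$$(u|u')_{BB}=\langle u|\Omega^{-1}u'\rangle,\qquad (u|u')_{LP}=\langle u|\,|M|^{-1}u'\rangle_W .\tag{8}$$

For real $u$ they give $\|u\|_{BB}^2=2\|\Omega^{-1/2}\vec F_{BB}\|^2$ and $\|u\|^2_{LP}=2\|\vec\psi\|^2$. From $M^{-1}=W_\perp^{-1}R^{-1}$ we obtain

$$\alpha\|u\|^2\le\|u\|_W^2\le\beta\|u\|^2,\qquad \beta^{-1}\|\Omega^{-1}u\|^2\le\|M^{-1}u\|_W^2\le\alpha^{-1}\|\Omega^{-1}u\|^2 .\tag{9}$$

The Heinz-Kato inequality [17] states the following for selfadjoint $A_1,A_2\ge0$. If $\|I\|\le c_0$ and $\|A_2Iu\|\le c_1\|A_1u\|$ on the domain of $A_1$, then $\|A_2^{1/2}Iu\|^2\le c_0c_1\|A_1^{1/2}u\|^2$. Applied to the identity map in both directions, it gives

$$\rho^{-1/2}\|u\|_{BB}^2\le\|u\|_{LP}^2\le\rho^{1/2}\|u\|_{BB}^2 .\tag{10}$$

The two norms thus have a common completion $\mathcal X$. The operator $S$ and the bounded functions of $M$ extend to it.

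The symplectic structure does not depend on the medium. It is encoded in

$$\tau(u,u'):=\langle u|R^{-1}u'\rangle=(u|Su')_{BB}=(u|\Sigma u')_{LP}.\tag{11}$$

It follows that $(u|u')_{LP}=(u|Xu')_{BB}$, where

$$X=S\Sigma,\qquad \rho^{-1/2}\le X\le\rho^{1/2},\qquad X^{-1}=SXS,\qquad Z:=\Sigma-S=S(X-1).\tag{12}$$

Hilbert-Schmidt norms $\|\cdot\|_{HS}$ of operators on $\mathcal X$ refer to the BB product.

### 3.3. Field observables

For real $u\in\mathcal X$, with associated fields $\vec\psi$ and $\vec F_{BB}$, the Weyl operators are

$$\hat V_{LP}(u)=\exp(\hat B^\dagger_{\vec\psi}-\hat B_{\vec\psi}),\qquad \hat V_{BB}(u)=\exp(\hat C^\dagger_{\vec F_{BB}}-\hat C_{\vec F_{BB}}).$$

Both represent the same exponential $\exp(-\tau(u,\hat u))$ of the smeared fields $\hat u=(\hat{\vec D},\hat{\vec B})$. We call the two quantizations *isomorphic* if there is a unitary map $\mathcal U:\mathbb F(\mathcal H_{LP})\to\mathbb F(\mathcal H_{BB})$ such that

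$$\mathcal U\,\hat V_{LP}(u)\,\mathcal U^{-1}=\hat V_{BB}(u)\quad\text{for all real }u\in\mathcal X .\tag{13}$$

By irreducibility, $\mathcal U$ is unique up to a phase. In empty space it is the Fock space extension of the map $\mathcal I=i\Omega^{1/2}$ of [3].

The two complex structures on the real fields are $i\Sigma$ and $iS$. Shale's theorem [11] states that $\mathcal U$ exists if and only if $Z$ is Hilbert-Schmidt. It also states that a bounded invertible symplectic map $U$ is unitarily implemented in $\mathbb F(\mathcal H_{BB})$ if and only if $[S,U]$ is Hilbert-Schmidt.

The mean number of BB photons in the LP ground state is the sum of the squared Bogoliubov coefficients,

$$N=\sum_{i,j}|\tau(u_i,u'_j)|^2=\sum_j\|\Sigma_+u'_j\|_{LP}^2 .\tag{14}$$

Here $(u_i)$ is an LP-orthonormal basis of $\Sigma_+\mathcal X$, and $(u'_j)$ is a BB-orthonormal basis of $S_-\mathcal X$. For $Su'=-u'$, equations (11) and (12) give

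$$\|\Sigma_+u'\|_{LP}^2=\tfrac12(u'|(X-1)u')_{BB}=\tfrac14(u'|(X+X^{-1}-2)u')_{BB}.$$

Complex conjugation commutes with $X$ and exchanges $S_+$ and $S_-$. Hence $8N=\operatorname{Tr}(X+X^{-1}-2)=\|X^{-1/2}(X-1)\|^2_{HS}$, and

$$\rho^{-1/2}\|Z\|_{HS}^2\le8N\le\rho^{1/2}\|Z\|_{HS}^2 .\tag{15}$$

The quantizations are therefore isomorphic exactly when $N<\infty$.

## 4. Equivalence between the LP and the BB quantizations — the criterion

**Theorem 1.** *For a medium satisfying (2), the LP and BB quantizations are isomorphic if and only if there is a scalar function $v$ such that*

$$\varepsilon(x)^{-1}=\mu(x)^{-1}=v(x)\,\mathbb 1\quad\text{almost everywhere},\tag{16}$$

*and $[v]<\infty$. In that case*

$$c_\rho\,\frac{[v]^2}{\alpha^2}\le N\le\frac{3\pi^2-16}{768\,\pi^2}\,\frac{[v]^2}{\alpha^2},\tag{17}$$

*where $c_\rho>0$ depends only on $\rho$. In particular, $\mathcal U$ maps the LP vacuum to the BB vacuum, up to a phase, if and only if $v$ is constant.*

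Condition (16) says that the medium is isotropic, has the impedance of the vacuum, and has local speed of light $v$. We first prove sufficiency. Necessity then takes three steps: we derive (16), obtain a little regularity of $v$, and improve it to the critical value.

### 4.1. Sufficiency and the upper bound

We start by bounding $N$ in terms of the block $S_+WS_-$. This step is a version of the sufficient condition of [12], and we include a direct proof.

On $\mathcal L_\perp$, let $W_d=S_+WS_++S_-WS_-$ and $M_d=RW_d$. Then $\alpha\le W_d\le\beta$, and $M_d$ is selfadjoint for $\langle\cdot|W_d\,\cdot\rangle$. It commutes with $S$, and $\langle u|W_dM_du\rangle=\langle W_du|RW_du\rangle$. Hence $\operatorname{sign}M_d=S$, and so $\langle u|W_d|M_d|^{-1}u'\rangle=(u|u')_{BB}$.

Take $u\in\Sigma_+\mathcal L_\perp$ and $u'\in S_-\mathcal L_\perp$ with compact spectral supports away from $0$, for $M$ and $M_d$ respectively. They satisfy

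$$\tau(Mu,u')-\tau(u,M_du')=\langle u|(W-W_d)u'\rangle=\langle u|S_+WS_-u'\rangle .$$

Differentiating $\tau(e^{-sM}u,e^{sM_d}u')$ and integrating over $s>0$ gives

$$\tau(u,u')=\int_0^\infty ds\,\big\langle e^{-s|M|}u\,\big|\,S_+WS_-e^{-s|M_d|}u'\big\rangle .\tag{18}$$

We now write $u=|M|^{1/2}W_\perp^{-1/2}a$ and $u'=|M_d|^{1/2}W_d^{-1/2}a'$, so that $\|u\|_{LP}=\|a\|$ and $\|u'\|_{BB}=\|a'\|$. Define

$$G=W_\perp^{1/2}RW_\perp^{1/2},\qquad G_d=W_d^{1/2}RW_d^{1/2},\qquad Q=W_\perp^{-1/2}S_+WS_-W_d^{-1/2}.$$

Suppose that $Q$ is Hilbert-Schmidt on $\mathcal L_\perp$. Left multiplication by $G$ and right multiplication by $G_d$ are commuting selfadjoint operators on the Hilbert-Schmidt class. Let $\nu$ be their joint spectral measure in the vector $Q$. The integral in (18) multiplies $Q$ by $|\lambda\lambda'|^{1/2}/(\lambda-\lambda')$ on the set $\lambda>0>\lambda'$. Therefore

$$N=\int_{\lambda>0>\lambda'}\frac{|\lambda\lambda'|}{(\lambda-\lambda')^2}\,d\nu\le\frac14\|Q\|_{HS}^2\le\frac{\|S_+WS_-\|_{HS}^2}{4\alpha^2}.\tag{19}$$

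Assume now that $W=v$ is scalar. The ranges of $S_\pm$ are spanned by plane waves with polarizations $(\vec\epsilon_\sigma,\mp i\sigma\vec\epsilon_\sigma)/\sqrt2$, where $\vec\epsilon_\sigma(k)$, $\sigma=\pm1$, are the circular polarization vectors. In $S_+vS_-$ only opposite helicities are coupled. Moreover $|\vec\epsilon_\sigma(k)^\star\cdot\vec\epsilon_{-\sigma}(k')|=\sin^2(\theta/2)$, where $\theta$ is the angle between $k$ and $k'$. For $v\in L^2\cap L^\infty$, this gives

$$\|S_+vS_-\|_{HS}^2=\frac2{(2\pi)^3}\int d^3k\,d^3k'\,|\tilde v(k-k')|^2\sin^4(\theta/2).\tag{20}$$

At fixed $q=k-k'$, we use the coordinates $\xi=(|k|+|k'|)/|q|\ge1$ and $\eta=(|k|-|k'|)/|q|\in[-1,1]$. After integration over the azimuth,

$$d^3k=\frac\pi4|q|^3(\xi^2-\eta^2)\,d\xi\,d\eta,\qquad \sin^2(\theta/2)=\frac{1-\eta^2}{\xi^2-\eta^2}.\tag{21}$$

The integral of $\sin^4(\theta/2)$ over $k$ is then

$$\frac\pi2|q|^3\int_0^1d\eta\,(1-\eta^2)^2\,\frac{\operatorname{artanh}\eta}{\eta}=\frac\pi2|q|^3\Big(\frac{\pi^2}8-1+\frac13\Big).$$

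Consequently

$$\|S_+vS_-\|_{HS}^2=\frac{3\pi^2-16}{192\,\pi^2}\,[v]^2 .\tag{22}$$

This linear identity is of the type known for paracommutators [18].

It extends to every bounded $v$ with $[v]<\infty$. Indeed, it applies to $v-v_{\le j}$, and it shows that $S_+(v-v_{\le j})S_-$ converges in Hilbert-Schmidt norm as $j\to-\infty$. The functions $v_{\le j}$ are uniformly bounded and have gradients $O(2^j)$, so a subsequence tends pointwise to a constant. Since $S_+S_-=0$, the limit operator is $S_+vS_-$.

Equations (19) and (22) prove sufficiency and the upper bound in (17).

### 4.2. Necessity: isotropy and impedance matching

Let $\mathcal D$ be the space of fields in $\mathcal L_\perp$ whose Fourier transform lies in $C_c^\infty(\mathbb R^3\setminus\{0\})$. For $f\in\mathcal D$ we set $f_{j,y}(x)=2^{3j/2}f(2^j(x-y))$.

Since $\Sigma=S+Z$ is selfadjoint for $\langle\cdot|\cdot\rangle_W$, all $f,g\in\mathcal D$ satisfy

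$$\langle Sf|Wg\rangle-\langle Wf|Sg\rangle=\langle Wf|Zg\rangle-\langle Zf|Wg\rangle .\tag{23}$$

We also have $\|Zg\|\le(1+\rho^{1/2})\|g\|$. Splitting the wave numbers at any $\kappa>0$ therefore gives

$$|\langle Wf|Zg\rangle|\le\beta\kappa^{1/2}\|f\|\,\|Zg\|_{BB}+(1+\rho^{1/2})\,\|1_{\Omega>\kappa}Wf\|\,\|g\| .\tag{24}$$

The same estimate holds with $f$ and $g$ exchanged.

As $j\to\infty$, the sequence $2^{j/2}f_{j,y}$ has constant BB norm and tends weakly to $0$ in $\mathcal X$. If $N<\infty$, then $Z$ is compact, and so

$$2^{j/2}\|Zf_{j,y}\|_{BB}\to0\qquad\text{for all }f\in\mathcal D,\ y\in\mathbb R^3 .\tag{25}$$

We show that (25) alone implies (16).

Let $y$ be a Lebesgue point of $W$. Then $\|(W-W(y))f_{j,y}\|\to0$. Apply (23) and (24) to $f_{j,y}$ and $g_{j,y}$ with $\kappa=2^j\kappa_0$, where the ball of radius $\kappa_0$ contains the supports of $\tilde f$ and $\tilde g$. The first term in (24) tends to $0$ by (25). The second does too, because $1_{\Omega>\kappa}W(y)f_{j,y}=0$. In the limit,

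$$\langle Sf|W(y)g\rangle=\langle W(y)f|Sg\rangle ,$$

so the constant-coefficient operator $PW(y)P$ commutes with $S$.

The symbol of $\Lambda$ is $i(k/|k|)\times$. The commutation therefore implies

$$\vec e_1\cdot\mu(y)^{-1}\vec e_1=\vec e_2\cdot\varepsilon(y)^{-1}\vec e_2$$

for every real orthonormal pair $\vec e_1,\vec e_2$. Any two unit vectors are orthogonal to a common unit vector, so $\varepsilon(y)^{-1}$ is scalar. Then $\mu(y)^{-1}$ is the same scalar, which proves (16).

### 4.3. Necessity: a first regularity estimate

From now on $N<\infty$ and $W=v$. The last term of (24) involves the fine-scale oscillations of $v$, and so far we know nothing about their decay. We now prove that

$$\sup_y\int_{|x-y|<1}d^3x\,|v_j(x)|^2\le C\,2^{-j},\qquad j\ge0 .\tag{26}$$

In this subsection, $C$ may depend on $\alpha,\beta$ and $N$, but not on the position or the scale.

Choose $\chi$ with $\chi(0)=1$, such that $\tilde\chi$ is smooth, even, non-negative and supported in the unit ball. Then $|\chi|\le1$, and $\chi\ge1/2$ on the unit ball. Put $\chi_y=\chi(\cdot-y)$ and $h=\chi_ye$, with $e\in\mathbb C^6$ a unit vector.

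Choose also a smooth function $0\le\phi\le1$, supported in $[1/2,4]$ and equal to $1$ on $[1,2]$. For $\lambda\ge4$, let $\Phi=\phi(M/\lambda)$, acting on all of $\mathcal L$, and let $\kappa=\lambda^{1/2}$. We estimate $\Phi h$ by modulating $h$ with wave vectors in the shell $\kappa\le|k|\le2\kappa$. Three facts are needed.

(i) The operator $e^{-ik\cdot x}Me^{ik\cdot x}-M$ has norm at most $C|k|$. Writing $\phi$ as a Fourier integral and using Duhamel's formula gives

$$\|[\Phi,e^{ik\cdot x}]\|\le C\kappa/\lambda .$$

(ii) The matrix symbol $S_-(k)=\frac12(P(k)-S(k))$ is smooth away from $0$ and homogeneous of degree zero. Hence

$$\|S_-e^{ik\cdot x}h-e^{ik\cdot x}S_-(k)h\|\le C/\kappa .$$

The average of $S_-(k)$ over the shell is $\frac13\mathbb 1$, because $S(k)$ is odd and $P(k)$ averages to $\frac23\mathbb 1$.

(iii) We have $\|\Phi u\|_W^2\le4\lambda\|\Sigma_+u\|_{LP}^2$. By (14), the operator $Y=\Phi S_-1_{\Omega\ge\kappa/2}$ on $\mathcal L$ therefore satisfies $\|Y\|_{HS}^2\le C\lambda/\kappa$. Plancherel's formula, applied to each term of a singular value expansion of $Y$, gives

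$$\int d^3k\,\|Ye^{ik\cdot x}h\|^2\le(2\pi)^3\|h\|_\infty^2\|Y\|_{HS}^2 .$$

For $k$ in the shell, $Ye^{ik\cdot x}h=\Phi S_-e^{ik\cdot x}h$. The shell average of $\|\Phi S_-e^{ik\cdot x}h\|$ is thus at most $C\lambda^{1/2}\kappa^{-2}$.

Facts (i) and (ii) yield

$$\|\Phi S_-(k)h\|\le\|\Phi S_-e^{ik\cdot x}h\|+C/\kappa+C\kappa/\lambda .$$

Averaging over the shell and using (iii), we obtain

$$\tfrac13\|\Phi h\|\le C\big(\lambda^{1/2}\kappa^{-2}+\kappa^{-1}+\kappa\lambda^{-1}\big)=3C\lambda^{-1/2}.\tag{27}$$

By complex conjugation, the same bound holds for $\phi(-M/\lambda)h$.

Now decompose $h=\sum_{l\ge1}h_l$, with $h_1=1_{|M|<4}h$ and $h_l=1_{2^l\le|M|<2^{l+1}}h$ for $l\ge2$. By (27), $\|h_l\|\le C2^{-l/2}$. It follows that $\|\Omega PWh_l\|=\|Mh_l\|\le C2^{l/2}$, and hence

$$\|1_{\Omega>2^{j-1}}PWh\|\le C\sum_{l\ge1}\min\big(2^{-l/2},2^{l/2-j}\big)\le C2^{-j/2}.$$

Here $Wh=v\chi_ye$. We square this estimate and sum over an orthonormal basis of vectors $e$. Since $\operatorname{tr}P(k)=4$, we obtain $\|\varphi(2^{-j}p)(\chi_yv)\|\le C2^{-j/2}$.

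Finally, $\chi$ is Lipschitz and $v$ is bounded, so

$$|\chi_yv_j-\varphi(2^{-j}p)(\chi_yv)|\le C2^{-j}$$

pointwise. This proves (26).

### 4.4. Necessity: the critical regularity and the lower bound

In this subsection, $C$ depends only on $\rho$.

For $f\in S_+\mathcal D$ and $g\in S_-\mathcal D$, the function $\Theta(q)=\langle f|e^{iq\cdot x}g\rangle$ is smooth and compactly supported. For $q\ne0$ we have $S_+e^{iq\cdot x}S_-\ne0$, because $S_+(q/2)=S_-(-q/2)$. By density and compactness, we can fix finitely many pairs $(f^n,g^n)$ whose functions $\Theta_n$ have no common zero on $1/2\le|q|\le2$.

Then $\varphi=\sum_n\zeta_n\Theta_n$, with $\zeta_n=\varphi\,\Theta_n^\star/\sum_{n'}|\Theta_{n'}|^2\in C_c^\infty$. Consequently

$$v_j=\sum_n\zeta_n(2^{-j}p)\,c^n_j,\qquad c_j^n(y):=\langle f^n_{j,y}|v\,g^n_{j,y}\rangle=\big(\Theta_n(2^{-j}p)v\big)(y).\tag{28}$$

Let all the $\tilde f^n$ and $\tilde g^n$ be supported in $2^{-J_0}\le|k|\le2^{J_0}$, and let $J\ge J_0$ be an integer to be chosen. For the pair $(f^n_{j,y},g^n_{j,y})$, the left side of (23) equals $2c_j^n(y)$. We apply (24) with $\kappa=2^{j+J+2}$. The products of $v_{\le j+J}$ with the test fields contain no wave numbers above $\kappa$, so

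$$|c_j^n(y)|\le C\sum_{h\in\{f^n,g^n\}}\Big(\beta\,2^{(j+J)/2}\|Zh_{j,y}\|_{BB}+\sum_{l>j+J}\|v_l\,h_{j,y}\|\Big).\tag{29}$$

To handle the first term, let $z_j$ be the Hilbert-Schmidt norm of $Z$ restricted to the wave numbers $2^{j-J_0}\le|k|\le2^{j+J_0}$. Then $\sum_jz_j^2\le C\|Z\|_{HS}^2$. The Fourier transform of $h_{j,y}$ is bounded by $C2^{-3j/2}$. Plancherel's formula in $y$, applied as in (iii), gives

$$\int d^3y\;2^j\|Zh_{j,y}\|_{BB}^2\le C\,2^{-3j}z_j^2 .\tag{30}$$

Since $v$ need not decay, we introduce the weight $m(x)=(1+2^{j_0}|x|)^{-4}$, with $j_0\in\mathbb Z$. It satisfies $m(x+x')\le m(x)(1+2^{j_0}|x'|)^4$. Uniformly in $j\ge j_0$ and in $j_0$, the operators $\zeta_n(2^{-j}p)$ are therefore bounded on $L^2(m\,d^3x)$, and

$$\int d^3y\,m(y)\,|h_{j,y}(x)|^2\le C\,m(x).$$

Let $a_j$ be the norm of $v_j$ in $L^2(m\,d^3x)$. Equations (28)–(30) and Minkowski's inequality give

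$$a_j\le C\beta\,2^{J/2}\,2^{-3j/2}z_j+C\sum_{l>j+J}a_l,\qquad j\ge j_0 .\tag{31}$$

By (26) and the integrability of $m$, we know that $a_j=O(2^{-j/2})$ as $j\to\infty$. For $L>0$, put $b_j=\min(2^{3j/2},L2^{j/4})$. The sequence $(b_ja_j)_{j\ge j_0}$ is then square summable. Moreover $b_j\le2^{-(l-j)/4}b_l$ for $l\ge j$. Multiplying (31) by $b_j$ and using Young's inequality gives

$$\|(b_ja_j)\|_{\ell^2}\le C\beta\,2^{J/2}\|Z\|_{HS}+C\,2^{-J/4}\|(b_ja_j)\|_{\ell^2}.$$

We choose $J$, depending only on $\rho$, so that the last coefficient is at most $1/2$. The last term is finite and can be absorbed on the left. We then let $L\to\infty$ and $j_0\to-\infty$. Monotone convergence gives

$$\sum_{j\in\mathbb Z}2^{3j}\|v_j\|^2\le C\beta^2\|Z\|_{HS}^2 .$$

By (15) and $\beta=\rho\alpha$, this is the lower bound in (17). The last assertion of Theorem 1 follows because $\mathcal U$ preserves the vacuum exactly when $N=0$. ∎

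## 5. Dynamics in the BB Fock space

The classical evolution $U(t)=e^{-iMt}$ is unitary for the LP product and commutes with $\Sigma$. By (10), its BB norm is at most $\rho^{1/2}$. We say that it is *implemented* at time $t$ if some unitary operator on $\mathbb F(\mathcal H_{BB})$ conjugates $\hat V_{BB}(u)$ into $\hat V_{BB}(U(t)u)$ for all real $u$. The mean number of BB photons created from the BB vacuum is

$$N(t)=\|S_+U(t)S_-\|_{HS}^2=\tfrac18\|[S,U(t)]\|_{HS}^2 .\tag{32}$$

By Shale's theorem, the evolution is implemented exactly when $N(t)<\infty$.

**Theorem 2.** *For a medium satisfying (2), the following hold.*

*(a) If the condition of Theorem 1 holds, the evolution is implemented by $e^{-i\hat H_{BB}t}$, with $\hat H_{BB}=\mathcal U\hat H_{LP}\mathcal U^{-1}\ge0$. Moreover $N(t)\le4\rho^{3/2}N$ for all $t$.*

*(b) Conversely, $\sup_tN(t)<\infty$ implies the condition of Theorem 1.*

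*(c) If (16) fails, then for almost every $t$ the evolution is not implemented.*

For (a), equation (5) shows that $e^{-i\hat H_{LP}t}$ conjugates $\hat V_{LP}(u)$ into $\hat V_{LP}(U(t)u)$. Equation (13) transfers this property to the BB space, so the isomorphism is preserved in time. Since $[S,U(t)]=-[Z,U(t)]$, we have $8N(t)\le4\rho\|Z\|_{HS}^2$. The stated bound follows from (15).

For (b) and (c) we average over time. Choose $\gamma\in L^1(\mathbb R)$ with $\int\gamma=1$ and with Fourier transform supported in $[-1,1]$. For $T>0$, define

$$S(t)=U(-t)SU(t),\qquad S_T=\int dt\,\gamma(t)\,S(Tt).$$

Suppose that $u$ and $u'$ have spectral supports of opposite signs for $M$, and that the support of $u'$ lies in $|M|>1/T$. Then $(u|S(t)u')_{LP}=(U(t)u|SU(t)u')_{LP}$ contains only frequencies of modulus greater than $1/T$. Hence $[S_T,\Sigma]\,1_{|M|>1/T}=0$.

By (12), $[S,\Sigma]=X-X^{-1}=(1+X^{-1})SZ$. We arrive at

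$$(1+X^{-1})SZ\,1_{|M|>1/T}=[S-S_T,\Sigma]\,1_{|M|>1/T},\tag{33}$$

in which the factor $(1+X^{-1})S$ has a bounded inverse.

Under the hypothesis of (b), the operator $S(t)-S=U(-t)[S,U(t)]$ is bounded in Hilbert-Schmidt norm, uniformly in $t$. The right side of (33) is then bounded in that norm, uniformly in $T$. Letting $T\to\infty$ shows that $Z$ is Hilbert-Schmidt, and Theorem 1 applies.

For (c), the times with $N(t)<\infty$ form a subgroup of $\mathbb R$. It is measurable, because $N(t)$ is lower semicontinuous. If it has positive measure, it is all of $\mathbb R$ by Steinhaus's theorem. We show that (16) holds in that case.

Each $S(t)-S$ is then compact. By dominated convergence, $S-S_1$ maps weakly null sequences to norm null sequences. Equation (33) with $T=1$ shows that $Z\,1_{|M|>1}u_j\to0$ for $u_j=2^{j/2}f_{j,y}$. The remaining part is controlled by (9):

$$\|1_{|M|\le1}u_j\|_{LP}\le\|M^{-1}u_j\|_W\le\alpha^{-1/2}\|\Omega^{-1}u_j\|=O(2^{-j/2}).$$

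Thus (25) holds, and Section 4.2 gives (16). ∎

## 6. Concluding remarks

- For a non-magnetic medium, $\mu=1$, condition (16) forces $\varepsilon=1$. The isomorphism of [3] is therefore lost for every such dielectric body, however small, smooth or weak. The adapted vector $\vec F_W$ must be used instead.

- A constant ratio $\varepsilon/\mu$ is the known condition for classical helicity conservation [19]. It does not suffice for the isomorphism. Consider $v=1+(1-|x|^2)^s$ inside the unit ball and $v=1$ outside, with $s\ge0$. For $q\neq0$, $\tilde v$ is proportional to $|q|^{-s-3/2}J_{s+3/2}(|q|)$, with $J$ the Bessel function. Hence $[v]<\infty$ exactly when $s>1$. Both a sharp matched ball ($s=0$) and a continuous profile with a kink ($s=1$) fail. So does every non-constant periodic medium, since its Fourier transform is a sum of point masses.

- The upper constant in (17) is close to optimal. Let $v=1+\delta w$, with $w$ bounded and $[w]<\infty$. As $\delta\to0$, $Q/\delta\to S_+wS_-$ in Hilbert-Schmidt norm, and $G,G_d\to R$ in the norm resolvent sense. The measure $\nu/\delta^2$ thus converges weakly, together with its total mass. The integrand in (19) is bounded and continuous away from the origin, which carries no mass. The limit of $N/\delta^2$ is therefore (20) for $w$, with the extra factor $|k||k'|/(|k|+|k'|)^2=(\xi^2-\eta^2)/4\xi^2$. By (21), the integral over $k$ becomes $\pi|q|^3/15$, so that
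$$N=\frac{\delta^2[w]^2}{60\pi^2}+o(\delta^2).$$
The constant in (17) exceeds $1/(60\pi^2)$ by less than 7%.

- The results concern the lossless, non-dispersive model (4), without magnetoelectric coupling. We make no claim about dispersive media. For media satisfying (16) with $[v]=\infty$, Theorem 2 shows that $\sup_tN(t)=\infty$, but it does not decide whether $N(t)$ is finite at individual times.

## 7. Conclusion

We have characterized the media in which the LP and BB Fock space quantizations are isomorphic. They are the isotropic media, matched to the impedance of the vacuum, whose speed of light has a finite $\dot H^{3/2}$ seminorm. This seminorm controls from both sides the number of BB photons in the LP ground state. The same class is singled out by requiring that the dynamics create a bounded number of BB photons. The isomorphism found by Federico and Jauslin corresponds to the constant profiles, which are the only ones for which the two vacua coincide.
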